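\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Three quadrics: rationality and planes]{Rationality and planes for intersections of three quadrics: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Surj}{\operatorname{Surj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\prim}{\operatorname{prim}}

\begin{document}

\begin{abstract}
We give an elementary proof of the Hassett--Tschinkel rationality theorem for
intersections of three quadrics, valid over every $C_1$ field. We also derive
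by hand the degrees and Hodge numbers they found for the variety of planes.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a smooth complete intersection of three quadrics
$X\subset\bP^n$ and its variety of planes $F_2(X)$. Hassett and Tschinkel
\cite{HT} proved the following:
\begin{itemize}
\item for $n\ge 12$, over a finite field or the function field of a complex
curve, $X$ is rational \cite[Th.~1]{HT};
\item for $n=8$, over $\bC$, a generic $X$ contains $1024$ planes;
\item for $n=9$, over $\bC$, if $F_2(X)$ is a smooth threefold then it has
degree $11264$, and its Hodge numbers in degrees one, two and three are
$(0,0)$, $(6,62,6)$ and $(2823,15684,15684,2823)$.
\end{itemize}
We give simpler proofs of all three statements, using no result of \cite{HT}.

Their proof of rationality finds a plane over the ground field. It relies on
the results of Debarre and Manivel \cite{DM} to see that the generic $F_2(X)$
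is Fano, on the theorems of Graber--Harris--Starr \cite{GHS} and Esnault
\cite{Es} to obtain a rational point, and on specialization arguments of Starr
and Fakhruddin--Rajan \cite{FR} to reach every $X$.

A line is enough, and lines are easy to find. Given one, $X$ becomes a quadric
in $n-3$ variables over $k(s,t)$. If $k$ is $C_1$ then $k(s,t)$ is $C_3$, so
this quadric has a point once $n-3>8$, which is exactly the condition
$n\ge 12$. Thus only classical Tsen--Lang theory is needed. The argument
applies to every smooth $X$, in every characteristic, and extends to $C_i$
fields (see Theorem~\ref{theo:rat}). For $i=0$ it gives the known rationality
over $\bC$ for $n\ge 8$ \cite[Cor.~5.1]{Tj}.

The quadric bundle attached to a line is due to Beauville
\cite[Ex.~1.4.4]{Be}. Hassett, Pirutka and Tschinkel \cite[\S3]{HPT} wrote down
its equations and used its sections to construct rational examples in
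$\bP^7_{\bC}$. For two quadrics, the idea of combining such a bundle with the
$C_i$ property is due to Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer
\cite[Ths.~3.2 and 3.4]{CTSSD}; see also \cite[Cor.~3.5]{JS}. Our proof joins
these two ideas.

The Hodge numbers are obtained in \cite{HT} from machine computations of Chern
numbers, a decomposition of all exterior powers of a bundle of rank $18$,
Bott's theorem, a theorem of Shimada on cylinder maps, and Jiang's
Noether--Lefschetz theorem \cite{Ji}. The difficult group is $H^2(F_2(X))$, the
first one not determined by the Lefschetz theorems of \cite{DM} and \cite{Di}.
We read off its Hodge numbers from two congruences between Hodge--Deligne
polynomials, which come from sorting linear maps by rank. Cut-and-paste
computations for varieties of linear spaces appear in work of Galkin and
Shinder \cite{GS} and Park \cite{Pa}, based on different relations.

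Section~\ref{sect:rat} contains the whole proof of rationality and is
independent of the rest. Section~\ref{sect:chern} extracts the degrees and
Chern numbers from three coefficients of one polynomial.
Section~\ref{sect:weights} determines the Hodge diamond.

\section{Rationality over $C_i$ fields}
\label{sect:rat}

A field is $C_i$ if every form of degree $d\ge1$ in more than $d^i$ variables
has a nontrivial zero. Finite fields are $C_1$ (Chevalley), as are function
fields of complex curves (Tsen).

\begin{theo}\label{theo:rat}
Let $k$ be a $C_i$ field and let $n\ge 2^{i+2}+4$. Every smooth complete
intersection of three quadrics $X\subset\bP^n_k$ is rational over $k$.
In particular, this holds for $n\ge12$ when $k$ is finite or the function field
of a complex curve.
\end{theo}

We use two theorems of Lang and Nagata on a $C_i$ field $k$
(\cite{La,Na}; see \cite[Ch.~5, \S1]{Pf}):
\begin{itemize}
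\item $r$ quadratic forms over $k$ in more than $2^ir$ variables have a common
nontrivial zero;
\item the rational function field $k(s,t)$ is $C_{i+2}$.
\end{itemize}
A \emph{singular zero} of a quadratic form is a nonzero vector at which the
form and all its partial derivatives vanish.

\begin{proof}
Write $X=\{q_1=q_2=q_3=0\}$. It is integral, being a smooth complete
intersection of positive dimension.

\smallskip\noindent
\emph{Step 1: a line.}
As $n+1>3\cdot2^i$, there is a $k$-point on $X$, say $[1,0,\dots,0]$. Then
$q_j=x_0\ell_j+r_j$, with $\ell_j$ linear and $r_j$ quadratic in
$x_1,\dots,x_n$. The space $\{\ell_1=\ell_2=\ell_3=0\}\subset k^n$ has
dimension at least $n-3>3\cdot2^i$, so it contains a common nontrivial zero of
the $r_j$. This gives a line on $X$ defined over $k$.

Choose coordinates $(x,y,z)$, with $z=(z_1,\dots,z_{n-1})$, in which the line
is $z=0$. Then
$$q_j=xL_j(z)+yM_j(z)+Q_j(z),$$
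with $L_j,M_j$ linear and $Q_j$ quadratic. Smoothness of $X$ at $(a,b,0)$ says
that, for any $(a,b)\ne(0,0)$ over any extension of $k$,
\begin{equation}\label{eqn:smooth}
\text{the three forms } aL_j+bM_j \text{ are linearly independent.}
\end{equation}

\smallskip\noindent
\emph{Step 2: a rational quadric over $K=k(s,t)$.}
Put
$$q=sq_1+tq_2+q_3=xL+yM+Q.$$
By \eqref{eqn:smooth}, $L$ and $M$ are independent, and remain so for every
value of $(s,t)$. Thus $W=\{L=M=0\}\subset K^{n-1}$ has dimension $n-3$. Let
$$Y=\{Q=0\}\subset\bP(W).$$

We claim that $Q|_W$ has no singular zero over $K$. If $z$ is one, then
$dQ_z=aL+bM$ for some $a,b\in K$, so $v=(-a,-b,z)$ is a singular zero of $q$.
Differentiate the identity $q(v)=0$ with respect to $s$ and $t$. Since
$dq_v=0$, we get $q_1(v)=q_2(v)=0$, and hence $q_3(v)=0$. So $v$ is a point of
$X$ at which $s\,dq_1+t\,dq_2+dq_3=0$, contradicting smoothness.

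Since $K$ is $C_{i+2}$ and $n-3>2^{i+2}$, the form $Q|_W$ has a nontrivial
zero. This zero is not singular, so in suitable coordinates
$$Q|_W=w_1w_2+R(w_3,\dots,w_{n-3}),$$
and $R\ne0$ by the claim. Hence $Y$ is integral, and solving for $w_1$ shows
that it is rational over $K$.

\smallskip\noindent
\emph{Step 3: $k(X)=K(Y)$.}
Let $A$ be the $3\times3$ matrix with rows $(L_j,M_j,Q_j)$, and let
$\Delta=L_1M_2-L_2M_1$. Compare
$$X=\{A\,(x,y,1)^{\mathsf T}=0\}\quad\text{and}\quad
X'=\{(s,t,1)\,A=0\}\subset\bP^{n-2}\times\bA^2.$$
Where $\Delta\ne0$, the first two equations of each system determine $(x,y)$,
respectively $(s,t)$, and the third becomes $\det A=0$. So the open subsets
$\{\Delta\ne0\}$ of $X$ and $X'$ are isomorphic. The generic fiber of
$X'\to\bA^2$ is $Y$. It therefore suffices to check that $\Delta$ does not
vanish identically on $Y$.

First, $\Delta\ne0$: otherwise $L_1$ divides $L_2$ or $M_1$, and
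\eqref{eqn:smooth} excludes both. Next, $\Delta|_W\ne0$. Indeed, $W$ is the
generic fiber of the vector bundle $\{L=M=0\}\subset\bA^{n-1}\times\bA^2$ over
$\bA^2$, whose total space is irreducible and has a point above each $z$ with
$\Delta(z)\ne0$. Finally, $\dim W>4$, so $L_1,L_2,M_1,M_2$ have a common
nontrivial zero in $W$. This is a singular zero of $\Delta|_W$. Hence
$\Delta|_W$ is not a multiple of $Q|_W$, as required.

Thus $k(X)=K(Y)$ is purely transcendental over $K$, and so over $k$.
\end{proof}

\section{Chern numbers of the variety of planes}
\label{sect:chern}

From now on the ground field is $\bC$. Let $V=\bC^{n+1}$, let $S$ be the
tautological subbundle on $\Gr(m,V)$, and let $F_{m-1}(X)$ be the zero scheme
of the section of $\Sym^2(S^*)^{\oplus3}$ given by $(q_1,q_2,q_3)$. As the
triple of forms varies, these schemes are the fibers of a proper morphism whose
source is a vector bundle over $\Gr(m,V)$. By generic smoothness, for generic
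$X$ they are smooth of the expected dimension, or empty.

Take $m=3$, and suppose that $F=F_2(X)$ is smooth of dimension $3n-24$, or
empty. Let $x,y,z$ now denote the Chern roots of $S^*$, and set
$$P=(x+y)(x+z)(y+z),\qquad \delta=(x-y)(x-z)(y-z).$$
Then $[F]=c_6(\Sym^2S^*)^3=512\,(xyz)^3P^3$. Schubert classes are Schur
polynomials in $x,y,z$, so the integral of a symmetric polynomial $f$ over the
Grassmannian is the coefficient of $x^ny^{n-1}z^{n-2}$ in $f\delta$. As in
\cite[Th.~4.3]{DM}, this yields
\begin{equation}\label{eqn:int}
\int_Ff=512\cdot\bigl(\text{coefficient of }x^{n-3}y^{n-4}z^{n-5}
\text{ in }fP^3\delta\bigr).
\end{equation}

Let $g_{abc}$ be the coefficient of $x^ay^bz^c$ in $P^3\delta$; it is
alternating in $a,b,c$. Writing $m_\lambda$ for the monomial symmetric
polynomials, we have
\begin{align*}
P^2&=m_{42}+2m_{411}+2m_{33}+6m_{321}+10m_{222},\\
P\delta&=x^4y^2-x^4z^2-x^2y^4+x^2z^4+y^4z^2-y^2z^4,
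\end{align*}
whence
$$g_{543}=6-2-2=2,\quad g_{642}=10-1-1=8,\quad g_{651}=6-2=4.$$

\begin{prop}
A generic $X\subset\bP^8$ contains exactly $1024$ planes.
\end{prop}
\begin{proof}
The scheme $F$ is finite and reduced, and \eqref{eqn:int} with $f=1$ shows that
its length is $512\,g_{543}=1024$.
\end{proof}

\begin{prop}\label{prop:chern}
Let $n=9$, and let $\sigma_1$ be the Pl\"ucker class. Then $K_F=2\sigma_1$ and
$$\deg F=11264,\quad \chi(\cO_F)=-2816,\quad
\chi_{\mathrm{top}}(F)=-36864.$$
\end{prop}
\begin{proof}
Write $\langle f\rangle=\frac1{512}\int_Ff$. By \eqref{eqn:int},
\begin{align*}
\langle m_3\rangle&=g_{543}-g_{642}+g_{651}=-2,\\
\langle m_{21}\rangle&=g_{642}-2g_{543}=4,\\
\langle m_{111}\rangle&=g_{543}=2.
\end{align*}
For the power sums $p_j=x^j+y^j+z^j$, with $p_1=\sigma_1$, this gives
$$\langle p_1^3\rangle=22,\qquad\langle p_1p_2\rangle=2,\qquad
\langle p_3\rangle=-2.$$
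In particular $\deg F=512\cdot22=11264$.

In $K$-theory, $T_F=10\,S^*-S\otimes S^*-3\Sym^2S^*$. The first three power
sums of the Chern roots are
$$\begin{array}{c|ccc}
S^*&p_1&p_2&p_3\\
S\otimes S^*&0&6p_2-2p_1^2&0\\
\Sym^2S^*&4p_1&5p_2+p_1^2&7p_3+3p_1p_2\\ \hline
T_F&-2p_1&-11p_2-p_1^2&-11p_3-9p_1p_2
\end{array}$$
So $K_F=2\sigma_1$. The entries $\theta_1,\theta_2,\theta_3$ of the last row
satisfy $\langle\theta_1^3\rangle=-176$, $\langle\theta_1\theta_2\rangle=88$
and $\langle\theta_3\rangle=4$. Newton's identities give
$$\langle c_1c_2\rangle=\tfrac12\langle\theta_1^3-\theta_1\theta_2\rangle=-132,
\quad
\langle c_3\rangle=\tfrac16\langle\theta_1^3-3\theta_1\theta_2+2\theta_3\rangle
=-72.$$
We conclude using $\chi(\cO_F)=\frac1{24}\int_Fc_1c_2$ and
$\chi_{\mathrm{top}}(F)=\int_Fc_3$.
\end{proof}

\begin{rema}
By Serre duality the Hilbert polynomial of $F$ is odd in $m-1$, so
Proposition~\ref{prop:chern} determines it:
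$$\chi(\cO_F(m))=\tfrac{2816}{3}(m-1)\bigl(2(m-1)^2+1\bigr).$$
Its values $0$, $2816$, $16896$ at $m=1,2,3$ agree with those in \cite{HT}. The
closed formula printed in the arXiv version of that paper takes the value
$1408$ at $m=2$, and should be replaced by this one.
\end{rema}

\section{Weight computations}
\label{sect:weights}

\subsection{Lower bounds for weights}
We use the formal properties of Deligne's mixed Hodge structure on the rational
cohomology with compact supports of a complex variety $T$
(see \cite{De} and \cite[\S5.5]{PS}). If $Z\subset T$ is closed with complement
$U$, there is an exact sequence of mixed Hodge structures
$$\cdots\to H_c^{i-1}(Z)\to H^i_c(U)\to H^i_c(T)\to H^i_c(Z)\to\cdots.$$
The Hodge--Deligne polynomial
$$E(T)=\sum_{i,a,b}(-1)^i\,h^{a,b}\bigl(H^i_c(T)\bigr)\,u^av^b$$
is additive over strata and multiplicative in Zariski locally trivial
fibrations. Its terms of degree $w$ come from classes of weight $w$. For $T$
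smooth and projective, $H^i(T)$ is pure of weight $i$, and the coefficient of
$u^av^b$ is $(-1)^{a+b}h^{a,b}(T)$. Put $\tau=E(\bA^1)=uv$.

Say that $T$ has \emph{defect} $\le d$ if, for every $i$, all weights of
$H^i_c(T)$ are at least $i-d$. Three rules govern this notion:
\begin{itemize}
\item[(a)] Smooth projective varieties have defect $\le0$.
\item[(b)] If $T$ has defect $\le d$, so do the total space and the Grassmann
bundles of any vector bundle on $T$.
\item[(c)] If $Z$ and $U$ have defect $\le d$, so does $T$. If $T$ and $Z$ have
defect $\le d$, then $U$ has defect $\le d+1$.
\end{itemize}
Rule (a) is purity and (c) follows from the exact sequence. Rule (b) holds
because $H^i_c$ of such a bundle is a sum of Tate twists $H_c^{i-2j}(T)(-j)$.

\begin{prop}\label{prop:surj}
Let $S$ be a vector bundle of rank $m\le r$ on a variety $T$ of defect $\le d$.
The bundle of surjections $\Surj(\bC^r,S)$ has defect $\le d+m$, and
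$$E\bigl(\Surj(\bC^r,S)\bigr)=E(T)\prod_{j=0}^{m-1}(\tau^r-\tau^j).$$
\end{prop}
\begin{proof}
The fiber consists of $m$-tuples of independent linear forms on $\bC^r$.
Choosing them one at a time gives the formula.

For the defect we use induction on $m$, the case $m=0$ being trivial. The
complement of $\Surj(\bC^r,S)$ in the vector bundle $\Hom(\bC^r,S)$ is
stratified by rank. The stratum of rank $j<m$ is the bundle of surjections onto
the tautological bundle of $\Gr(j,S)$, so it has defect $\le d+m-1$ by (b) and
induction. Now apply (b) to $\Hom(\bC^r,S)$, and both parts of (c).
\end{proof}

\subsection{The sixfold}
Let $n=9$. By the Lefschetz hyperplane theorem,
$$(-1)^a\chi(\Omega^a_X)=1+h^{a,6-a}_{\prim}(X).$$
Hirzebruch's formula for complete intersections \cite[Th.~22.1.1]{Hi}, with
$u=-yz$ and $v=z$ in his variables, says that this number is the coefficient of
$u^av^{6-a}$ in $\Phi/(1-uv)^3$, where
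$$\Phi=\frac{(2-u-v)^3}{(1-u)(1-v)}
=\frac{(1-u)^2}{1-v}+3(2-u-v)+\frac{(1-v)^2}{1-u}.$$
For $a=0,1,2,3$ these coefficients are
$$1,\qquad -2+3=1,\qquad 1-6+12=7,\qquad 0+6-24+80=62.$$
Therefore
\begin{equation}\label{eqn:X}
E(\bP^9\setminus X)=\tau^7+\tau^8+\tau^9-\tau^2(6u^2+61uv+6v^2).
\end{equation}

\subsection{The threefold of planes}

\begin{prop}
Let $X\subset\bP^9$ be a smooth complete intersection of three quadrics for
which $F=F_2(X)$ is smooth of dimension three. In degrees zero to three, the
Hodge numbers of $F$ are
$$\begin{array}{ccccccc}
&&&1&&&\\
&&0&&0&&\\
&6&&62&&6&\\
2823&&15684&&15684&&2823
\end{array}$$
\end{prop}

\begin{proof}
These threefolds form a smooth projective family over a Zariski open subset of
the space of triples $(q_1,q_2,q_3)$, so their Hodge numbers are constant. We
may thus take $X$ generic, and assume that $F_1(X)$ is smooth too. By (a) and
(c), the varieties
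$$U_m=\Gr(m,V)\setminus F_{m-1}(X),\qquad m=1,2,3,$$
have defect $\le1$. Write $e_m=E(U_m)$; note that $U_1=\bP^9\setminus X$.

For $r=2,3$, consider the open subset of $\bA^{10r}$
$$T_r=\{\phi\in\Hom(\bC^r,V):\ q_j\circ\phi\ne0\text{ for some }j\}.$$
Its stratum of maps of rank $m$, for $1\le m\le r$, is
$\Surj(\bC^r,S|_{U_m})$. By Proposition~\ref{prop:surj} and (c), $T_r$ has
defect $\le r+1$.

The three forms $q_j\circ\phi$ have $c=3\binom{r+1}{2}$ coefficients in all.
Their nonvanishing loci cover $T_r$ by $c$ affine open sets, with affine
intersections. A smooth affine variety has no cohomology above its complex
dimension \cite{AF}, so Mayer--Vietoris gives $H^i(T_r)=0$ for $i\ge10r+c$. By
Poincar\'e duality, $H^i_c(T_r)=0$ for $i\le10r-c$. For both values of $r$ we
have $10r-c=r+9$. Hence every weight of $H_c^*(T_r)$ is at least
$$(r+10)-(r+1)=9.$$

It follows that $E(T_2)$ and $E(T_3)$ vanish in $\bZ[u,v]/(u,v)^9$. Summing
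over the strata and cancelling the unit $\tau^r-1$, we obtain
\begin{align*}
e_1+(\tau^2-\tau)e_2&\equiv0,\\
e_1+(\tau^3-\tau)e_2+(\tau^3-\tau)(\tau^3-\tau^2)e_3&\equiv0.
\end{align*}
Subtract $1+\tau$ times the first congruence from the second, and use
\eqref{eqn:X}:
$$\tau^3(1-\tau)(1-\tau^2)\,e_3\equiv\tau e_1\equiv-\tau^3(6u^2+61uv+6v^2).$$
As $\tau^3$ has degree six, $e_3\equiv-(6u^2+61uv+6v^2)$ modulo $(u,v)^3$.
Consequently
$$E(F)=E(\Gr(3,V))-e_3\equiv1+6u^2+62uv+6v^2\pmod{(u,v)^3},$$
which gives the first three rows.

The last row follows from Proposition~\ref{prop:chern}. The equation
$1+6-h^{0,3}=-2816$ gives $h^{0,3}=2823$. The equation $2(1+74)-b_3=-36864$
gives $b_3=37014$, so $h^{1,2}=18507-2823=15684$.
\end{proof}

\end{document}
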